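\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\Ih}{\mathcal I_h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Maximal regularity and nudging for the 3D BFeD model]
{Maximal regularity and sharp data assimilation thresholds for the three-dimensional Brinkman--Forchheimer-extended Darcy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

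\begin{abstract}
We study the nudging algorithm for the three-dimensional Brinkman--Forchheimer-extended Darcy model with damping $a|u|^{2\alpha}u$. We prove exponential convergence in $H^1\cap L^\infty$ for every $\alpha>1$, for periodic and no-slip boundary conditions, and for both standard types of interpolants, with no restriction on the size of the initial data. Convergence in $H^1$ was known for $1<\alpha<2$, periodic boundary conditions and initial data in a prescribed ball. For interpolants of the first type the conditions on the algorithm do not involve the force, and for Fourier modes we show that they are optimal up to constants. For nodal observations we show that no conditions independent of the force can suffice. The main tool is a linear maximal regularity estimate for the Stokes system with absorption. It also gives maximal $L^2$ regularity for the model in bounded domains.
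\end{abstract}
\maketitle

\section{Introduction}

Darcy's law makes the flow rate through a porous medium proportional to the pressure gradient, and it is a law for slow flows. At higher velocities the drag becomes superlinear, and at high porosity one can no longer neglect viscous shear and inertia. The Brinkman--Forchheimer-extended Darcy (BFeD) model accounts for these effects. We consider it in the form studied by Markowich, Titi and Trabelsi \cite{MTT},
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p+a|u|^{2\alpha}u+b|u|^{2\beta}u=f,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $\nu,a>0$, $b\in\R$ and $0\le\beta<\alpha$. Either $\Omega=[0,L]^3$ and the boundary conditions are periodic, or $\Omega\subset\R^3$ is a smooth bounded domain and $u|_{\partial\Omega}=0$. Unless we say otherwise, all statements cover both cases.

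For $\alpha>1$, global well-posedness in the periodic case follows by testing with $-\Delta u$; see \cite{MTT}, and \cite{HR} for $\alpha=1$, $4a\nu\ge1$. With no-slip conditions the pressure obstructs this argument (see \cite{GM}). Kalantarov and Zelik \cite{KZ} overcame this for time-independent forces by an $H^2$ estimate for the stationary problem. Stone and Zelik \cite{SZ} refined that estimate and bounded $u$ in $H^1\cap L^{2\alpha+2}$ for forces that are only square integrable in time. Both stationary estimates grow faster than linearly in the force, and \cite{SZ} leaves open whether every term of \eqref{sys} is square integrable in space and time.

We fix some notation. Let $\bH\subset L^2(\Omega)$ and $\bV\subset H^1(\Omega)$ be the usual spaces of solenoidal fields with the given boundary conditions \cite{Te}. In the periodic case we do not require zero mean. Let $P$ be the Leray projector and $A=-P\Delta$, with $D(A)=H^2\cap\bV$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ inner product. For $w\in D(A)$ we have
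\begin{equation}\label{std}
\begin{gathered}
\|\Delta w\|\le C\|Aw\|,\qquad \|w\|_{H^2}\le C(\|\Delta w\|+\|w\|),\\
\|\nabla w\|^2\le\|w\|\,\|\Delta w\|,\qquad \|w\|_\infty\le C\|w\|^{1/4}\|w\|_{H^2}^{3/4}.
\end{gathered}
\end{equation}
Put $m=2\alpha+2$, $\bW=\bV\cap L^m$, $F(\xi)=|\xi|^{2\alpha}\xi$, $G(\xi)=aF(\xi)+b|\xi|^{2\beta}\xi$, and
\[
\cA(w)=\nu Aw+aPF(w),\qquad \cN(w)=\nu Aw+P[(w\cdot\nabla)w+G(w)].
\]
Thus \eqref{sys} reads $u'+\cN(u)=f$. Our first result is that the stationary estimate is in fact linear.

\begin{thm}\label{T1}
Let $\alpha>0$ and $g\in\bH$. Suppose that $u\in\bW$ satisfies
\begin{equation}\label{weak}
\nu(\nabla u,\nabla\varphi)+a\int_\Omega F(u)\cdot\varphi\,dx=(g,\varphi)\qquad\text{for all }\varphi\in\bW.
\end{equation}
Then $u\in D(A)$, $\cA(u)=g$, and, with $\kappa\ge1$ depending only on $\Omega$ and $\alpha$,
\begin{equation}\label{MR}
\nu\|\Delta u\|+a\|F(u)\|\le\kappa\|\cA(u)\|.
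\end{equation}
\end{thm}

For a compact interval $I$ let
\[
\cX(I)=L^2(I;D(A))\cap H^1(I;\bH)\cap L^{4\alpha+2}(\Omega\times I).
\]
A \emph{strong solution} is a function in $C([0,\infty);\bH)$ that belongs to $\cX([\tau,T])$ for all $0<\tau<T$ and satisfies the projected equation for almost every $t$. It is \emph{strong up to $t=0$} if $\tau=0$ is allowed.

\begin{thm}\label{T2}
Let $\alpha>1$, $f\in L^2_{\rm loc}([0,\infty);\bH)$ and $u_0\in\bH$. Then \eqref{sys} has a unique strong solution, and it is strong up to $t=0$ if $u_0\in\bW$. If $f\in L^\infty(\R^+;\bH)$, then
\begin{equation}\label{Mbound}
\|u(t)\|_{H^1}+\|u(t)\|_\infty\le M\qquad\text{for all }t\ge2,
\end{equation}
where $M$ depends only on $\Omega$, the coefficients and $\|f\|_{L^\infty(\R^+;\bH)}$.
\end{thm}

For \eqref{sys}, this answers the question left open in \cite{SZ}.

We turn to data assimilation. The solution $u$ is observed through a linear interpolant $\Ih$ of resolution $h$, and $u_0$ is unknown. The algorithm of Azouani, Olson and Titi \cite{AOT}, applied to \eqref{sys} in \cite{MTT}, picks any $v_0$ and a parameter $\mu>0$ and solves
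\begin{equation}\label{nudge}
v'+\cN(v)=f+\mu P\Ih(u-v),\qquad v(0)=v_0.
\end{equation}
The interpolant is of the \emph{first type} or of the \emph{second type} if, respectively,
\begin{align}
\|\psi-\Ih\psi\|^2&\le c_0h^2\|\nabla\psi\|^2&&(\psi\in\bV),\label{I1}\\
\|\psi-\Ih\psi\|^2&\le c_0h^2\|\nabla\psi\|^2+c_1h^4\|\Delta\psi\|^2&&(\psi\in D(A)).\label{I2}
\end{align}
The Fourier projection onto wave vectors of length at most $1/h$ satisfies \eqref{I1} with $c_0=1$. The basic example of \eqref{I2} is the nodal interpolant $\Ih\psi=\sum_j\psi(x^j)\mathbf 1_{\Omega_j}$, where the $\Omega_j$ are the cubes of a grid of size $h$ and $x^j\in\Omega_j$.

In the periodic case, \cite{MTT} proves $v-u\to0$ in $L^2$ for $\alpha>1$ and the first type. Convergence in $H^1$, and convergence for the second type, are proved there only for $1<\alpha<2$, with $\mu$ depending on an $H^1$ bound for $u_0$ and $v_0$. Albanez and Benvenutti \cite{AB} allow errors in $a$ and $\alpha$, and their $H^1$ results have the same restrictions. Kinra \cite{Ki} proves mean-square $L^2$ convergence for the stochastic equations in bounded domains, with interpolants of the first type. The next two theorems remove these restrictions. Let $b^-=\max\{-b,0\}$ and
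\begin{equation}\label{mu0}
\mu_0=\sup_{s\ge0}\Big(\frac{s^2}{2\nu}+(2\beta+1)b^-s^{2\beta}-\frac a2s^{2\alpha}\Big).
\end{equation}

\begin{thm}\label{T3}
Let $\alpha>1$, $f\in L^\infty(\R^+;\bH)$ and $u_0,v_0\in\bH$, and let $\Ih$ satisfy \eqref{I1}. Then \eqref{nudge} has a unique strong solution. If $\mu\ge4\mu_0$ and $2\mu c_0h^2\le\nu$, then
\begin{align}
\|v(t)-u(t)\|&\le e^{-\mu t/2}\|v_0-u_0\|&&(t\ge0),\label{L2conv}\\
\|v(t)-u(t)\|_{H^1}+\|v(t)-u(t)\|_\infty&\le Ce^{-\mu t/2}\|v_0-u_0\|&&(t\ge3),\label{H1conv}
\end{align}
where $C$ does not depend on $u_0$, $v_0$ or $t$.
\end{thm}

The new part is \eqref{H1conv}. Estimate \eqref{L2conv} comes from the known monotonicity argument \cite{KZ,HR,AB,Ki}, and a force-independent threshold for $L^2$ convergence already appears in \cite{AB}.

\begin{thm}\label{T4}
Let $\alpha>1$ and $f\in L^\infty(\R^+;\bH)$. There are $\delta=\delta(\Omega,\alpha)>0$ and $\mu_1>0$, the latter depending only on $\Omega$, the coefficients and $\|f\|_{L^\infty(\R^+;\bH)}$, with the following property. Let $\Ih$ satisfy \eqref{I2}, let $u_0,v_0\in\bW$, and assume
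\begin{equation}\label{small}
\mu\max\{c_0,\sqrt{c_1}\}\,h^2\le\delta\nu.
\end{equation}
Then \eqref{nudge} has a global solution that is strong up to $t=0$. It is unique if $\alpha\le2$ or if $u_0,v_0\in D(A)$. If $\mu\ge\mu_1$, every such solution satisfies, for some $C$ independent of $t$,
\[
\|v(t)-u(t)\|_{H^1}+\|v(t)-u(t)\|_\infty\le Ce^{-\mu t/2}\qquad(t\ge3).
\]
\end{thm}

Note that $\bW=\bV$ for $\alpha\le2$. Two questions remain. Are the conditions of Theorem \ref{T3} optimal, and can $\mu_1$ be made independent of the force, as $\mu_0$ is? The model has the intrinsic length
\[
\ell=(a\nu^{2\alpha-1})^{1/(2\alpha-2)},\qquad\text{and}\qquad \mu_0=\tfrac{\alpha-1}{2}\,\alpha^{-\alpha/(\alpha-1)}\,\nu\ell^{-2}\quad\text{if }b\ge0.
\]

\begin{thm}\label{T5}
Let $\alpha>1$ and take periodic boundary conditions. There are $c,C>0$, depending only on $\alpha$, such that in each of the following cases there exist a time-independent force $f\in\bH$, a stationary solution $u\in D(A)$ of \eqref{sys}, and a stationary solution $v\in D(A)$ of \eqref{nudge} with $v\ne u$.
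\begin{enumerate}
\item[(i)] $\Ih$ is the Fourier projection, $b=0$, $L\ge C\ell$, and either $\mu\le c\nu\ell^{-2}$ or $h\ge C\ell$.
\item[(ii)] $\Ih$ is a nodal interpolant, the nodes, $h$ and $\mu$ are arbitrary, and either $b<0$, or $b=0$ and $L\ge C\ell$.
\end{enumerate}
\end{thm}

So for $b=0$ and $L\ge C\ell$, the least number of Fourier modes that works for all forces is of order $(L/\ell)^3$, and the least $\mu$ is of order $\nu\ell^{-2}$. No finite set of nodes works for all forces. The reason is that a reference flow which is very fast in small balls around the nodes damps the error there and hardly affects it elsewhere.

We do not prove uniqueness in Theorem \ref{T4} when $\alpha>2$ and the data are only in $\bW$, although all solutions converge. For $\alpha=1$ see Remark \ref{crit}. We do not treat the evolution problem for $\alpha<1$.

\section{Proof of Theorem \ref{T1}}

The proof follows the comparison method of nonlinear Calder\'on--Zygmund theory \cite{Iw,CP}. As in \cite{KZ,SZ}, we combine tangential differentiability with an anisotropic embedding. In the normal direction we gain half a derivative by Savar\'e's one-sided domain variations \cite{Sa}. We apply them through the Piola transform, so the pressure never appears.

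Dividing $u$ by $(\nu/a)^{1/(2\alpha)}$, we may assume $\nu=a=1$. In the no-slip case we extend $u$ and $g$ by zero. In the periodic case we extend them periodically, use only balls of radius less than $L/2$, and read $\Omega$ as $\R^3$ in all local statements. Put
\[
Z(v)=(\nabla v,|v|^\alpha v),\quad E_B(v)=\int_B\Big(\frac{|\nabla v|^2}2+\frac{|v|^m}m\Big),\quad [U]_{p,B}=\Big(\frac1{|B|}\int_B|U|^p\Big)^{1/p}.
\]
Then $E_B(v)$ is comparable to $\int_B|Z(v)|^2$. We use the elementary inequalities
\begin{equation}\label{conv}
\frac{|\zeta|^m}m-\frac{|\xi|^m}m-F(\xi)\cdot(\zeta-\xi)\ge c\,\big||\zeta|^\alpha\zeta-|\xi|^\alpha\xi\big|^2\ge c'|\zeta-\xi|^m\qquad(\xi,\zeta\in\R^3).
\end{equation}

For a ball $B$, let $\cK(B)$ be the space of solenoidal fields in $H^1(\R^3)\cap L^m$ that vanish a.e.\ outside $B\cap\Omega$. They are admissible in \eqref{weak}. Call a solenoidal field $v\in H^1(B)\cap L^m(B)$ that vanishes a.e.\ in $B\setminus\Omega$ a \emph{minimizer in $B$} if $E_B(v)\le E_B(v+\varphi)$ for all $\varphi\in\cK(B)$. Its Euler--Lagrange equation and \eqref{conv} give
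\begin{equation}\label{gap}
\int_B|Z(v+\varphi)-Z(v)|^2\le C\big(E_B(v+\varphi)-E_B(v)\big)\qquad(\varphi\in\cK(B)).
\end{equation}

\subsection{A reverse H\"older inequality}

\begin{lem}\label{RH}
Let $2<p<4$. There are $r_0(\Omega)>0$ and $C(\Omega,\alpha,p)$ such that, if $B$ has radius at most $r_0$ and $v$ is a minimizer in $4B$, then
\[
[Z(v)]_{p,2B}\le C[Z(v)]_{2,4B}.
\]
\end{lem}

\begin{proof}
Since $Z(v)=0$ a.e.\ outside $\Omega$, a covering argument reduces the claim to
\begin{equation}\label{RH1}
[Z(v)]_{p,B(x_0,r/16)}\le C[Z(v)]_{2,B(x_0,r)}
\end{equation}
for a minimizer in $B(x_0,r)$, $r\le r_0$, in two cases: $B(x_0,r)\subset\Omega$, or $x_0\in\partial\Omega$. The substitution $v\mapsto r^{1/\alpha}v(x_0+r\,\cdot)$ multiplies both components of $Z(v)$ by the same factor. So we may work in the unit ball $B_1$.

In the boundary case, after a rotation, the rescaled domain is $\{x_3>\phi(x_1,x_2)\}$ in $B_1$, with $\phi(0)=0$ and $\|\phi\|_{C^4}\le1/100$ if $r_0$ is small. There we put $\bar v=0$. In the interior case we put $\phi=0$ and let $\bar v$ be the mean of $v$ on $B_1$. Let $N=\|Z(v)\|_{L^2(B_1)}$. In both cases the Poincar\'e and Jensen inequalities give
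\begin{equation}\label{Poin}
\int_{B_1}\big(|\nabla v|^2+|v-\bar v|^2+|v|^m+|\bar v|^m\big)\le CN^2.
\end{equation}

\emph{Step 1: variations.} Let $\Theta(y)=(y_1,y_2,y_3+\phi(y_1,y_2))$, and fix $\eta\in C_c^\infty(B_{1/2})$ with $\eta\ge0$ and $\eta=1$ on $B_{1/4}$. For $j\in\{1,2,3\}$ and small $|t|$ define
\[
\Psi_t(\Theta(y))=\Theta(y+t\eta(y)e_j),
\]
extended by the identity. This is a diffeomorphism of $B_1$ that equals the identity outside $B_{3/4}$. It maps the domain into itself for both signs of $t$ if $j=1,2$, and for $t\ge0$ if $j=3$. Call these values of $t$ admissible. Define $v_t$ by
\[
v_t\circ\Psi_t=\bar v+Q_t(v-\bar v),\qquad Q_t=\frac{D\Psi_t}{\det D\Psi_t}.
\]
The Piola transform preserves solenoidal fields, so $v_t-v\in\cK(B_1)$ for admissible $t$. Changing variables, we see that $e(t)=E_{B_1}(v_t)$ equals
\[
\int_{B_1}\Big(\frac12\big|\nabla[Q_t(v-\bar v)](D\Psi_t)^{-1}\big|^2+\frac1m\big|\bar v+Q_t(v-\bar v)\big|^m\Big)\det D\Psi_t\,dx.
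\]
As $m>2$, the function $e$ is $C^2$, and \eqref{Poin} gives $|e'|+|e''|\le CN^2$. For $j=1,2$, minimality gives $e'(0)=0$. Hence, for small $t>0$,
\[
e(t)-e(0)\le CN^2t^{2\sigma_j},\qquad \sigma_1=\sigma_2=1,\quad\sigma_3=\tfrac12.
\]
By \eqref{gap}, $\|Z(v_t)-Z(v)\|_{L^2(B_1)}\le CNt^{\sigma_j}$. On the other hand, the definition of $v_t$ and \eqref{Poin} give $\|Z(v_t)\circ\Psi_t-Z(v)\|_{L^2(B_1)}\le CNt$. Therefore
\[
\|Z(v)\circ\Psi_t-Z(v)\|_{L^2(B_1)}\le CNt^{\sigma_j}.
\]

\emph{Step 2: embedding.} Let $\chi\in C_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$, and put $z=\chi\,(Z(v)\circ\Theta)$. Then $\|z\|_{L^2(\R^3)}\le CN$, and by Step 1
\[
\|z(\cdot+te_j)-z\|_{L^2(\R^3)}\le CNt^{\sigma_j}\qquad(t>0).
\]
Square this, apply Plancherel's theorem, and average over $0<t<2/R$. This gives $\|\hat z\|_{L^2(|\xi_j|\ge R)}\le CNR^{-\sigma_j}$. The boxes
\[
\Pi_k=\{|\xi_1|,|\xi_2|\le2^k,\ |\xi_3|\le4^k\}
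\]
have volume $8\cdot16^k$, and $\|\hat z\|_{L^2(\R^3\setminus\Pi_k)}\le CN2^{-k}$. Decompose $\R^3$ into $\Pi_0$ and the sets $\Pi_{k+1}\setminus\Pi_k$. The Hausdorff--Young and H\"older inequalities yield
\[
\|z\|_p\le CN\sum_{k\ge0}16^{k(1/2-1/p)}2^{-k}=CN\sum_{k\ge0}2^{k(1-4/p)}\le CN,
\]
because $p<4$. Since $\Theta(B_{1/8})\supset B_{1/16}$, this proves \eqref{RH1}.
\end{proof}

\subsection{Comparison and conclusion}

We use the following special case of Shen's form \cite[Theorem 4.2.3]{Sh} of the argument of Caffarelli and Peral.

\begin{lem}\label{Shen}
Let $2<s<p<\infty$, let $B_0$ be a ball, and let $U\in L^2(4B_0)$ and $\Gamma\in L^s(4B_0)$. Suppose that for every ball $B\subset2B_0$ with $|B|\le|B_0|/8$ there are functions $U_B,U'_B$ with $|U|\le|U_B|+|U'_B|$ on $2B$ and
\[
[U_B]_{2,2B}\le K[\Gamma]_{2,4B},\qquad [U'_B]_{p,2B}\le K[U]_{2,4B}.
\]
Then $[U]_{s,B_0}\le C(s,p,K)\big([U]_{2,4B_0}+[\Gamma]_{s,4B_0}\big)$.
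\end{lem}

Let $q=m/(m-1)$ and $s=4/q=2(2\alpha+1)/(\alpha+1)$. Then $2<s<4$ for every $\alpha>0$, so we can fix $p\in(s,4)$.

Given a small ball $B$, let $v$ minimize $E_{4B}$ over $u+\cK(4B)$; it exists by the direct method. Subtract its Euler--Lagrange equation from \eqref{weak} and take $\varphi=u-v$. By \eqref{conv},
\[
\int_{4B}|Z(u)-Z(v)|^2\le C\|g\|_{L^q(4B)}\|u-v\|_{L^m(4B)}\le C\|g\|_{L^q(4B)}\Big(\int_{4B}|Z(u)-Z(v)|^2\Big)^{1/m}.
\]
Hence $\int_{4B}|Z(u)-Z(v)|^2\le C\int_{4B}|g|^q$. Lemma \ref{RH} and $E_{4B}(v)\le E_{4B}(u)$ give $[Z(v)]_{p,2B}\le C[Z(u)]_{2,4B}$. So Lemma \ref{Shen} applies with
\[
U=|Z(u)|,\qquad\Gamma=|g|^{q/2},\qquad U_B=|Z(u)-Z(v)|,\qquad U'_B=|Z(v)|.
\]
Covering $\overline\Omega$, or the period cell, by finitely many small balls $B_0$, we obtain
\[
\|F(u)\|^2=\int_\Omega|u|^{(\alpha+1)s}\le\|Z(u)\|_s^s\le C\|Z(u)\|^s+C\|g\|^2.
\]
Taking $\varphi=u$ in \eqref{weak} gives $\|Z(u)\|^2\le\|g\|_q^q$, so $\|Z(u)\|^s\le\|g\|_q^2\le C\|g\|^2$. Thus $\|F(u)\|\le C\|g\|$. Now $u$ solves the linear Stokes problem with right-hand side $g-PF(u)\in\bH$, and its $H^2$ regularity \cite{Te} finishes the proof. \qed

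\smallskip
From now on we enlarge $\kappa$ so that also $\|\Delta w\|\le\kappa\|Aw\|$ on $D(A)$.

\section{Proof of Theorem \ref{T2}}

\subsection{Estimates of the nonlinear terms}

For $u,v\in D(A)$ and $w=v-u$ we have the known one-sided bound
\begin{equation}\label{mono}
(\cN(v)-\cN(u),w)\ge\frac\nu2\|\nabla w\|^2-\mu_0\|w\|^2.
\end{equation}
Indeed, the inertial terms contribute
\[
-((w\cdot\nabla)w,u)\ge-\frac\nu2\|\nabla w\|^2-\frac1{2\nu}\int_\Omega|u|^2|w|^2.
\]
With $s=\max\{|u|,|v|\}$ we also have, pointwise,
\[
(G(v)-G(u))\cdot w\ge\Big(\frac a2s^{2\alpha}-(2\beta+1)b^-s^{2\beta}\Big)|w|^2.
\]
Now \eqref{mono} follows from \eqref{mu0}.

The next lemma says that the difference of two solutions obeys the flow of $\cA$ itself, up to a relatively small error, if just one of the two is bounded. Put
\[
\cR_u(w)=\cN(u+w)-\cN(u)-\cA(w).
\]

\begin{lem}\label{rel}
Let $\alpha>1$, $\eps>0$ and $M\ge0$. There is $\Lambda=\Lambda(\eps,M)$ such that, for all $u,w\in D(A)$ with $\|u\|_{H^1}+\|u\|_\infty\le M$,
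\[
\|\cR_u(w)\|\le\eps\|\cA(w)\|+\Lambda\|w\|.
\]
\end{lem}

\begin{proof}
The field $\cR_u(w)$ is the Leray projection of
\begin{multline*}
(w\cdot\nabla)w+(u\cdot\nabla)w+(w\cdot\nabla)u+a\big[F(u+w)-F(u)-F(w)\big]\\
+b\big[|u+w|^{2\beta}(u+w)-|u|^{2\beta}u\big].
\end{multline*}
By \eqref{MR} it suffices to bound each term in $L^2$ by $\eta(\|\Delta w\|+\|F(w)\|)+C_{\eta,M}\|w\|$, for every $\eta>0$. Integration by parts gives
\begin{equation}\label{inertial}
\|(w\cdot\nabla)w\|^2\le\int_\Omega|w|^2|\nabla w|^2\le-\int_\Omega|w|^2w\cdot\Delta w\le\||w|^3\|\,\|\Delta w\|,
\end{equation}
and $|w|^3\le\eta^2|F(w)|+C_\eta|w|$ since $\alpha>1$. This handles the first term. The next two are at most $M\|\nabla w\|$ and $M\|w\|_\infty$, so \eqref{std} applies.

For the fourth, let $K\ge1$. Where $|w|\le K|u|$, the bracket is at most $C(KM)^{2\alpha}|w|$. Elsewhere it is at most $|F(u+w)-F(w)|+|F(u)|\le CK^{-1}|F(w)|$. We take $K$ large. The last bracket is at most $C(M^{2\beta}+|w|^{2\beta})|w|$, and $\beta<\alpha$.
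\end{proof}

\subsection{Regularity in time}

Let $\Phi(w)=\frac\nu2\|\nabla w\|^2+\frac am\|w\|_m^m$ on $\bW$, and $\Phi=+\infty$ elsewhere in $\bH$. This functional is convex and lower semicontinuous, and $g\in\partial\Phi(u)$ is equivalent to \eqref{weak}. By Theorem \ref{T1}, $\partial\Phi=\cA$ with domain $D(A)$.

We use two facts from \cite[Lemma 3.3 and Theorem 3.6]{Br}, combined with \eqref{MR}. First, if $w\in\cX(I)$, then $\Phi(w)$ is absolutely continuous on $I$, with derivative $(\cA(w),w')$. Second, for $g\in L^2(0,T;\bH)$ and $w_0\in\bW$, the problem $w'+\cA(w)=g$, $w(0)=w_0$ has a unique solution in $\cX([0,T])$.

Fix $\eps_0=2^{-10}$.

\begin{lem}\label{time}
Let $w\in\cX([0,T])$ and $Y(t)=\|\cA(w(t))\|$. Suppose that
\[
\|w'+\cA(w)\|\le\eps_0Y+\rho\quad\text{a.e.},\qquad 0\le\rho\in L^2(0,T).
\]
\begin{enumerate}
\item[(a)] $T^2\Phi(w(T))+\frac14\int_0^Tt^2Y^2\,dt\le\int_0^T(t^2\rho^2+4\|w\|^2)\,dt$.
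\item[(b)] If $w(0)\in D(A)$, then $\int_0^TY^8\le C\big(Y(0)^6\int_0^TY^2+\int_0^T\rho^8\big)$, with an absolute constant $C$.
\item[(c)] If $T=1$, then $\|w(1)\|_{H^1}+\|w(1)\|_\infty\le C\operatorname{ess\,sup}_{(0,1)}(\|w\|+\rho)$, with $C=C(\Omega,\nu,\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\gamma=\|w'+\cA(w)\|$. The chain rule gives
\begin{equation}\label{chain}
\frac d{dt}\Phi(w)+Y^2\le\gamma Y,
\end{equation}
so $\frac d{dt}\Phi(w)+\frac12Y^2\le\rho^2$. Multiply by $t^2$ and use $2t\Phi(w)\le2tY\|w\|\le\frac14t^2Y^2+4\|w\|^2$. This proves (a).

For (b), set $Y(t)=\infty$ when $w(t)\notin D(A)$. Since $w$ is continuous in $\bH$ and the graph of $\partial\Phi$ is strongly--weakly closed, $Y$ is lower semicontinuous. Let $\lambda\ge Y(0)$. The set $\{t\in(0,T):Y(t)>\lambda\}$ is a disjoint union of open intervals $(t_0,t_1)$, and $Y(t_0)\le\lambda$ for each of them. By convexity,
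\[
\Phi(w(t_0))-\Phi(w(t_1))\le\big(\cA(w(t_0)),w(t_0)-w(t_1)\big)\le\lambda\int_{t_0}^{t_1}(Y+\gamma).
\]
Integrate \eqref{chain} over $(t_0,t_1)$ and sum over the intervals. This gives
\[
\int_{\{Y>\lambda\}}Y(Y-\lambda)\le2\int_{\{Y>\lambda\}}\gamma Y,
\]
and therefore
\[
\int_{\{Y>2\lambda\}}Y^2\le4\int_{\{Y>\lambda\}}\gamma Y\le\int_{\{Y>\lambda\}}\big(2^{-7}Y^2+2^{10}\rho^2\big).
\]
Multiply by $6\lambda^5$ and integrate over $Y(0)<\lambda<N$. With $Y_N=\min\{Y,N\}$ we get
\[
2^{-6}\int Y^2Y_N^6-Y(0)^6\int Y^2\le2^{-7}\int Y^2Y_N^6+2^{10}\int\rho^2Y_N^6,
\]
where all the integrals are finite. Since $2^{10}\rho^2Y_N^6\le2^{-8}Y^2Y_N^6+C\rho^8$, letting $N\to\infty$ proves (b).

For (c), let $S$ be the supremum on the right. By (a), $\Phi(w(1))+\int_{1/4}^1Y^2\le CS^2$. This gives the $H^1$ bound, and a time $t_0\in(\frac14,\frac12)$ with $Y(t_0)\le CS$. By (b) on $[t_0,1]$, $\|Y\|_{L^8(1/2,1)}\le CS$. Now use \eqref{MR}, the bound $\|w'\|\le2Y+\rho$, and the trace embedding
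\begin{equation}\label{trace}
L^8(I;H^2)\cap W^{1,8}(I;L^2)\subset C(I;B^{7/4}_{2,8})\subset C(I;L^\infty)
\end{equation}
(see \cite[Theorem III.4.10.2]{Am}), with $I=[\frac12,1]$.
\end{proof}

\subsection{Existence and uniqueness of solutions}

We treat \eqref{sys} and \eqref{nudge} together. The use of a fixed point for perturbed gradient flows is classical; see \cite{Ot,AH}.

\begin{prop}\label{exist}
Let $\alpha>1$ and $\varphi\in L^2_{\rm loc}([0,\infty);\bH)$. Let $J:D(A)\to\bH$ be a bounded linear map with $\|Jw\|\le\frac12\eps_0\|\cA(w)\|+C\|w\|$. For $v_0\in\bW$, the problem
\begin{equation}\label{gen}
v'+\cN(v)+Jv=\varphi,\qquad v(0)=v_0,
\end{equation}
has a global solution that is strong up to $t=0$. If $J$ is bounded from $\bV$ to $\bH$, then \eqref{gen} has a unique strong solution for each $v_0\in\bH$, and it belongs to $L^2(0,T;\bV)$ for all $T$.
\end{prop}

\begin{proof}
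We first record a compactness fact. A bounded sequence $v_n$ in $\cX(I)$ has a subsequence that converges to some $v$ weakly in $\cX(I)$, strongly in $C(I;\bH)$, and a.e., by the Aubin--Lions lemma. The nonlinear terms are bounded in $L^2(\Omega\times I)$; for the inertial term use \eqref{inertial}. Hence $\cA(v_n)$, $\cN(v_n)$ and $Jv_n$ converge weakly in $L^2(I;\bH)$ to $\cA(v)$, $\cN(v)$ and $Jv$.

Lemma \ref{rel} with $u=0$ gives
\begin{equation}\label{pert}
\|\cR_0(v)+Jv\|\le\eps_0\|\cA(v)\|+C_1\|v\|.
\end{equation}
For $g\in L^2(0,T;\bH)$, let $v_g$ solve $v_g'+\cA(v_g)=g$, $v_g(0)=v_0$, and put $\mathcal Tg=\varphi-\cR_0(v_g)-Jv_g$. Testing with $\cA(v_g)$ and with $v_g$, we find, for the norms of $L^2(0,T;\bH)$,
\[
\|\cA(v_g)\|_{L^2}\le\|g\|_{L^2}+(2\Phi(v_0))^{1/2},\qquad\|v_g\|_{L^2}\le T\|g\|_{L^2}+T^{1/2}\|v_0\|.
\]
If $C_1T\le\frac12$, then $\mathcal T$ maps a large closed ball of $L^2(0,T;\bH)$ into itself. It is weakly continuous on that ball, by the compactness fact and the uniqueness of $v_g$. The Schauder--Tychonoff theorem gives a fixed point, hence a solution on $[0,T]$. Since $T$ does not depend on the data and $v(T)\in\bW$, iteration gives a global solution.

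Now let $J$ be bounded on $\bV$. By \eqref{mono}, the difference $w$ of two strong solutions satisfies $\frac d{dt}\|w\|^2\le C\|w\|^2$ for $t>0$. This gives uniqueness. Approximate $v_0\in\bH$ by data in $\bW$. The corresponding solutions form a Cauchy sequence in $C([0,T];\bH)$. By \eqref{pert} and Lemma \ref{time}(a) they are bounded in $\cX([\tau,T])$ for each $\tau>0$, so the limit is a strong solution. Testing \eqref{gen} with $v$ gives $v\in L^2(0,T;\bV)$.
\end{proof}

\subsection{Uniform estimates}

Proposition \ref{exist} with $J=0$ gives the first part of Theorem \ref{T2}. Let $f$ be bounded in $\bH$. Testing \eqref{sys} with $u$ and using Young's and H\"older's inequalities, we get
\[
\frac d{dt}\|u\|^2+c\|u\|^{2\alpha+2}\le C.
\]
Hence $\|u(t)\|^2\le C(1+t^{-1/\alpha})$, whatever $u_0$ is. By Lemma \ref{rel},
\[
\|u'+\cA(u)\|\le\eps_0\|\cA(u)\|+\|f\|+C\|u\|.
\]
Lemma \ref{time}(c) on $[t-1,t]$ gives \eqref{Mbound}. \qed

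\begin{remark}\label{crit}
In the proofs of Theorems \ref{T2}--\ref{T4}, the hypothesis $\alpha>1$ serves only to make $\mu_0$ finite and to absorb \eqref{inertial}, and Lemma \ref{rel} is used only with $\eps\ge\eps_0/2$. If $\alpha=1$, then $\mu_0<\infty$ for $a\nu>1$, and \eqref{inertial} and \eqref{MR} give $\|(w\cdot\nabla)w\|\le\kappa(4a\nu)^{-1/2}\|\cA(w)\|$. So these three theorems also hold for $\alpha=1$ when $a\nu$ exceeds a constant depending only on $\Omega$.
\end{remark}

\section{Proof of Theorem \ref{T3}}

By \eqref{I1}, \eqref{std} and \eqref{MR}, the map $J=\mu P\Ih$ is bounded from $\bV$ to $\bH$ and satisfies
\begin{equation}\label{J1}
\|Jw\|\le\tfrac12\eps_0\|\cA(w)\|+C\|w\|.
\end{equation}
Also $\varphi=f+Ju\in L^2_{\rm loc}([0,\infty);\bH)$. So Proposition \ref{exist} gives a unique strong solution $v$. Put $w=v-u$.

\subsection{Convergence in the $L^2$ norm}

By \eqref{mono}, \eqref{I1} and $2\mu c_0h^2\le\nu$,
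\[
\frac12\frac d{dt}\|w\|^2+\frac\nu2\|\nabla w\|^2+(\mu-\mu_0)\|w\|^2\le\mu\sqrt{c_0}\,h\|\nabla w\|\,\|w\|\le\frac\nu2\|\nabla w\|^2+\frac\mu4\|w\|^2.
\]
Since $\mu\ge4\mu_0$, we get $\frac d{dt}\|w\|^2\le-\mu\|w\|^2$, which proves \eqref{L2conv}.

\subsection{Convergence in the $H^1$ and $L^\infty$ norms}

The error solves
\begin{equation}\label{err}
w'+\cA(w)=-\cR_u(w)-\mu P\Ih w.
\end{equation}
For $t\ge2$, \eqref{Mbound}, Lemma \ref{rel} and \eqref{J1} bound the norm of the right-hand side by $\eps_0\|\cA(w)\|+C\|w\|$. Lemma \ref{time}(c) then gives
\begin{equation}\label{up}
\|w(t)\|_{H^1}+\|w(t)\|_\infty\le C\sup_{[t-1,t]}\|w\|\qquad(t\ge3),
\end{equation}
and \eqref{H1conv} follows. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{Existence of solutions and convergence}

Let $\delta=(\eps_0/(4\kappa))^2$. By \eqref{I2}, \eqref{small} and \eqref{std}, every $w\in D(A)$ satisfies
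\begin{equation}\label{J2}
\begin{aligned}
\mu\|w-\Ih w\|&\le\sqrt{\delta\nu\mu}\,\|w\|^{1/2}\|\Delta w\|^{1/2}+\delta\nu\|\Delta w\|\\
&\le\frac{\eps_0\nu}{2\kappa}\|\Delta w\|+\frac\mu8\|w\|\le\frac{\eps_0}2\|\cA(w)\|+\frac\mu8\|w\|.
\end{aligned}
\end{equation}
So $J=\mu P\Ih$ satisfies \eqref{J1}. Since $u$ is strong up to $t=0$, we have $f+Ju\in L^2_{\rm loc}([0,\infty);\bH)$, and Proposition \ref{exist} gives a global solution.

Let $v$ be any strong solution and $w=v-u$. Put $\mu_1=8\Lambda(\eps_0/2,M)$, with $M$ from \eqref{Mbound}, and let $\mu\ge\mu_1$. Define
\[
X=\cA(w)+\mu w,\qquad \mathcal E=\Phi(w)+\frac\mu2\|w\|^2.
\]
Since $(\cA(w),w)\ge\Phi(w)\ge0$, we have
\[
\|X\|\ge\|\cA(w)\|,\qquad\|X\|\ge\mu\|w\|,\qquad\|X\|^2\ge2\mu\mathcal E.
\]
For a.e.\ $t\ge2$, \eqref{err}, Lemma \ref{rel} and \eqref{J2} give
\[
\|w'+X\|\le\|\cR_u(w)\|+\mu\|w-\Ih w\|\le\eps_0\|\cA(w)\|+\frac\mu4\|w\|\le\frac12\|X\|.
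\]
Therefore
\[
\mathcal E'=(X,w')\le-\frac12\|X\|^2\le-\mu\mathcal E,
\]
and $\|w(t)\|\le Ce^{-\mu t/2}$. No bound on $v$ was used. Since \eqref{J1} holds, so does \eqref{up}, and the asserted convergence follows.

\subsection{Uniqueness of solutions}

We claim that, in the two stated cases, every solution $v\in\cX([0,T])$ satisfies
\begin{equation}\label{crit6}
\int_0^T\|v\|_{6\alpha}^{4\alpha}\,dt<\infty.
\end{equation}
If $\alpha\le2$, this follows from $\|v\|_{12}^8\le C\|v\|_{H^1}^6\|v\|_{H^2}^2$. If $u_0,v_0\in D(A)$, Lemma \ref{time}(b) gives $u\in L^8(0,T;H^2)$. By \eqref{pert}, the same lemma then applies to $v$ with $\rho=\|f\|+\|Ju\|+C_1\|v\|\in L^8(0,T)$. So $v$ is bounded, by \eqref{trace}.

Let $v_1,v_2$ be two solutions and $w=v_1-v_2$. By \eqref{J2}, $\|Jw\|\le\frac\nu2\|Aw\|+2\mu\|w\|$. H\"older's and Sobolev's inequalities then give
\[
\|w'+\nu Aw\|\le\frac\nu2\|Aw\|+\omega\|w\|_{H^1},\qquad\omega=C\sum_{i=1}^2\big(1+\|v_i\|_{H^2}+\|v_i\|_{6\alpha}^{2\alpha}\big).
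\]
By \eqref{crit6}, $\omega\in L^2(0,T)$. Testing with $Aw+w$ yields $\frac d{dt}\|w\|_{H^1}^2\le C(1+\omega^2)\|w\|_{H^1}^2$, and Gronwall's inequality gives $w=0$. \qed

\section{Proof of Theorem \ref{T5}}

\subsection{Reduction to an index computation}

We use the standard properties of the Leray--Schauder degree \cite{De}. For smooth $u\in\bV$ let
\[
\cL_uw=\nu Aw+P[(u\cdot\nabla)w+(w\cdot\nabla)u+G'(u)w]
\]
be the derivative of $\cN$ at $u$, and put $\lambda=\mu_0+1$. As in the proof of \eqref{mono},
\begin{equation}\label{coer}
((\cL_u+\lambda)w,w)\ge\frac\nu2\|\nabla w\|^2+\frac a2\||u|^\alpha w\|^2+\|w\|^2.
\end{equation}
If $T:D(A)\to\bH$ is linear and invertible and $T-\nu A$ is compact, let $\ind T=\pm1$ be the Leray--Schauder index of $T(\nu A+1)^{-1}$. It is constant along continuous paths of such operators, and it equals $1$ if $(Tw,w)>0$ for $w\ne0$. Let $R_u=(\cL_u+\lambda)^{-1}$. By the product rule, $\ind T$ is also the index of $TR_u$.

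\begin{lem}\label{deg}
Let $\Ih$ be a Fourier or nodal interpolant and let $u\in\bV$ be smooth. Suppose that $\cL_u+\mu P\Ih$ is invertible with index $-1$. Then, for $f=\cN(u)$, equation \eqref{nudge} has a stationary solution $v\ne u$. The same holds if the index is computed in a closed subspace of $\bH$ that contains $u$ and is invariant under $A$, $\cA$, $\cN$ and $P\Ih$.
\end{lem}

\begin{proof}
We need a zero $w\ne0$ of $\mathcal G(w)=\cA(w)+\cR_u(w)+\mu P\Ih w$. The map $\mathcal G-\nu A:D(A)\to\bH$ is compact, $\mathcal G(0)=0$, and $\mathcal G'(0)=\cL_u+\mu P\Ih$. We have $\|\Ih w\|\le C\|w\|_\infty$. Also $\|w\|_\infty\le\eps\|\cA(w)\|+C_\eps$ for every $\eps>0$, by \eqref{std} and \eqref{MR}. With Lemma \ref{rel} this gives
\[
\|\mathcal G(w)-\cA(w)\|\le\tfrac12\|\cA(w)\|+C.
\]
So the zeros of the linear homotopy from $\mathcal G$ to $\cA$ are bounded in $D(A)$. The linear homotopy from $\cA$ to $\nu A+1$ vanishes only at $0$, as one sees by testing with $w$. Hence $\mathcal G\circ(\nu A+1)^{-1}$ has degree $1$ on large balls. Its index at $0$ is $-1$, so it has another zero. The argument is unchanged in an invariant subspace.
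\end{proof}

\subsection{Fourier modes}

We use the Kolmogorov flow, whose instability and bifurcation for the Navier--Stokes equations are due to Meshalkin and Sinai \cite{MS} and Yudovich \cite{Yu}. We compute the index directly.

For $k\in\frac{2\pi}L\mathbb N$, let $\bH_k$ consist of the odd fields $(w_1,w_2,0)\in\bH$ that depend only on $(x_1,x_2)$ and have periods $2\pi/k$ and $\pi/k$ in these variables. This space has the invariance required in Lemma \ref{deg}.

First take $\nu=k=1$. Let $T_s$ be the linearized Navier--Stokes operator at $(s\sin2x_2,0,0)$, acting in $\bH_1$. Write $w=(-\partial_2\psi,\partial_1\psi,0)$, where
\[
\psi=\sum_{(j,n)\ne0}c_{j,n}e^{i(jx_1+2nx_2)},\qquad c_{j,n}=c_{-j,-n}\in\R.
\]
Then $-\curl T_sw=\Delta^2\psi-s\sin(2x_2)\,\partial_1(\Delta+4)\psi$. With $K_{j,n}=j^2+4n^2$ and $d_{j,n}=(K_{j,n}-4)c_{j,n}$, its Fourier coefficients are
\[
t_{j,n}=K_{j,n}^2c_{j,n}-\frac{sj}2(d_{j,n+1}-d_{j,n-1}).
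\]
The operator $A^{-1}T_s$ maps $(c_{j,n})$ to $(K_{j,n}^{-2}t_{j,n})$. For each $j\ge1$,
\begin{equation}\label{kol}
\sum_nt_{j,n}d_{j,n}=\sum_nK_{j,n}^2(K_{j,n}-4)c_{j,n}^2.
\end{equation}

The compression of $A^{-1}T_s$ to the hyperplane $\{c_{1,0}=0\}$ is injective for every $s$. For $j=0$ this is clear. For $j\ge1$, \eqref{kol} shows that an element of the kernel has all coefficients zero except possibly $c_{2,0}$, and then $t_{2,0}=16c_{2,0}=0$. At $s=0$ the compression is the identity, so it has index $1$ for all $s$.

Consider the Schur complement $\Sigma$, which is the value of $t_{1,0}$ when $c_{1,0}=1$ and all the other $t_{j,n}$, $j\ge0$, vanish. If $\Sigma\neq0$, then $T_s$ is invertible and its index is the sign of $\Sigma$. By \eqref{kol},
\[
3\Sigma=3-\sum_{n\ne0}K_{1,n}^2(K_{1,n}-4)c_{1,n}^2.
\]
Take $s=10$. If $\Sigma\ge0$, then $25c_{1,1}^2+\frac{289}{13}d_{1,2}^2\le3$, so $25|c_{1,1}|<9$ and $|d_{1,2}|<1$. This contradicts $t_{1,1}=0$, which reads $25c_{1,1}=5(d_{1,2}+3)$. Thus $\ind T_{10}=-1$. Fix an absolute constant $\theta>0$ such that $T_{10}+E$ is invertible, hence of index $-1$, whenever $E$ has norm at most $\theta$ on $\bH_1$.

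Return to general $\nu$ and $k$, with $b=0$ and $u=(10\nu k\sin2kx_2,0,0)$. After rescaling, $\cL_u+\mu\Ih$ on $\bH_k$ becomes $\nu k^2(T_{10}+E)$, where
\[
\|E\|\le(2\alpha+1)10^{2\alpha}(k\ell)^{2\alpha-2}+\frac\mu{\nu k^2}.
\]
The last term is absent if $h>1/k$, because then $\Ih=0$ on $\bH_k$. Choose $c_*(\alpha)$ so that the first term is at most $\theta/2$ for $k\ell\le c_*$. If $L\ge2\pi\ell/c_*$, we can choose $k$ with $c_*/2\le k\ell\le c_*$. Then $\|E\|\le\theta$ if $\mu\le\frac18\theta c_*^2\nu\ell^{-2}$ or $h>2\ell/c_*$. Lemma \ref{deg} proves (i).

\subsection{Nodal values}

The nodes need not have any symmetry, so we need a flow of index $-1$ in the whole space $\bH$.

\begin{lem}\label{helix}
If $b<0$, or if $b=0$ and $L\ge C(\alpha)\ell$, there is a smooth $\bar u\in\bV$ such that $\cL_{\bar u}$ is invertible with index $-1$.
\end{lem}

\begin{proof}
Let $k=2\pi/L$, $e_r=(\cos kx_3,\sin kx_3,0)$ and $e_\theta=(-\sin kx_3,\cos kx_3,0)$. Take
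\[
\bar u=s(c\,e_r+d\,e_3),\qquad s>0,\quad c^2+d^2=1.
\]
Then $|\bar u|=s$ everywhere. Put $\gamma=as^{2\alpha}+bs^{2\beta}$, $\gamma_1=2\alpha as^{2\alpha}+2\beta bs^{2\beta}$ and $\sigma=\nu k^2+\gamma$. The span of $e_r,e_\theta,e_3$ is invariant under $\cL_{\bar u}$, which acts on it by the matrix
\[
\begin{pmatrix}\sigma+\gamma_1c^2&-ksd&\gamma_1cd\\ ksd&\sigma&ksc\\ \gamma_1cd&0&\gamma+\gamma_1d^2\end{pmatrix}.
\]
Its determinant is
\[
D=k^2s^2d^2\big[\gamma+\gamma_1(d^2-c^2)\big]+\sigma^2(\gamma+\gamma_1d^2)+\sigma\gamma\gamma_1c^2.
\]

If $b<0$, take $d=1$ and $s$ small. Then $D=(\gamma+\gamma_1)(k^2s^2+\sigma^2)<0$. If $b=0$, take $d^2=1/8$ and $s=9\sqrt{1+2\alpha}\,\nu k$. For $L\ge C(\alpha)\ell$ we have $\gamma\le\nu k^2$, and so
\[
D\le\gamma k^2\Big(-\frac{s^2}{16}+4(1+2\alpha)\nu^2k^2\Big)<0.
\]
For fixed $c,d$, the operator $\cL_{\bar u}$ is Fredholm of index zero and analytic in $s>0$. By \eqref{coer} it is invertible for large $s$. By the analytic Fredholm theorem, after a small change of $s$ it is invertible and still $D<0$.

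Now $\ind\cL_{\bar u}=(-1)^{\dim E}$, where $E$ is the finite-dimensional sum of the generalized eigenspaces of $\cL_{\bar u}$ for negative real eigenvalues. In a finite-dimensional real representation of a torus, the fixed subspace has even codimension. The horizontal translations commute with $\cL_{\bar u}$, so we may replace $E$ by its part consisting of fields that depend only on $x_3$. On such fields, $\cL_{\bar u}$ commutes with the circle action $w\mapsto O_\vartheta w(x_3-\vartheta/k)$, where $O_\vartheta$ is the rotation by $\vartheta$ about $e_3$. The fixed fields of this action form the span of $e_r,e_\theta,e_3$. Hence $(-1)^{\dim E}$ is the sign of $D$.
\end{proof}

We now hide the nodes. Let $r>0$ be so small that the balls $B(x^j,2r)$ are disjoint, and let $S$ be large. There is a smooth $u\in\bV$ with
\[
u=Se_3\ \text{ in each }B(x^j,r),\qquad u=\bar u\ \text{ outside }\bigcup_jB(x^j,2r).
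\]
To obtain it, add to $\bar u$ the curls of cut-off local vector potentials of $Se_3-\bar u$.

\begin{lem}\label{shield}
For fixed $r$, the norm of $\Ih R_u:\bH\to L^2$ tends to $0$ as $S\to\infty$.
\end{lem}

\begin{proof}
Let $\|z\|\le1$, $w=R_uz$ and $B=B(x^j,r)$. The constants below do not depend on $S$ or $z$. By \eqref{coer},
\begin{equation}\label{sh1}
\|w\|_{H^1}+S^\alpha\|w\|_{L^2(B)}\le C.
\end{equation}
Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $\frac12B$. Testing the equation with
\[
\varphi=\curl(\eta^2\curl w)=-\eta^2\Delta w+2\eta\nabla\eta\times\curl w\in\bH
\]
gives
\[
(-\nu\Delta w+S\partial_3w+Qw,\varphi)=(z,\varphi),\qquad Q=G'(Se_3)+\lambda.
\]
The matrix $Q$ is constant and symmetric, with eigenvalues comparable to $S^{2\alpha}$. Using \eqref{sh1}, Young's inequality, and an integration by parts in the second line, we get
\begin{align*}
(-\nu\Delta w,\varphi)&\ge\tfrac{3\nu}4\|\eta\Delta w\|^2-C,\\
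(Qw,\varphi)&\ge cS^{2\alpha}\|\eta\nabla w\|^2-CS^{2\alpha}\|w\|_{L^2(B)}^2\ge cS^{2\alpha}\|\eta\nabla w\|^2-C,\\
|(S\partial_3w,\varphi)|+|(z,\varphi)|&\le\tfrac\nu2\|\eta\Delta w\|^2+CS^2\|\eta\nabla w\|^2+C.
\end{align*}
Since $\alpha>1$, it follows that $\|\eta\Delta w\|\le C$ for large $S$. So $w$ is bounded in $H^2(\frac14B)$. By \eqref{sh1} and the Gagliardo--Nirenberg inequality, $|w(x^j)|\le CS^{-\alpha/4}$.
\end{proof}

Choose $r_n\to0$, and then $S_n$ so large that the corresponding fields $u_n$ satisfy $\|\Ih R_{u_n}\|\to0$. We claim that $R_{u_n}\to R_{\bar u}$ in the operator norm on $\bH$. Since $R_{\bar u}$ is compact, it suffices to show that $z_n\rightharpoonup z$ implies $w_n=R_{u_n}z_n\to R_{\bar u}z$ in $\bH$.

By \eqref{coer}, $w_n$ is bounded in $\bV$. Any weak limit $w$ satisfies the weak form of $(\cL_{\bar u}+\lambda)w=z$ for all smooth solenoidal test fields that vanish near the nodes. These fields are dense in $\bV$. Indeed, if $\varphi$ is smooth and solenoidal, then near $x^j$ we can write $\varphi=\curl\psi$ with $\psi$ smooth and $\psi(x^j)=0$. For a cut-off $\chi_\eps$ at scale $\eps$ around $x^j$, we have $\|\curl(\chi_\eps\psi)\|_{H^1}^2=O(\eps)$. Hence $w=R_{\bar u}z$, and the claim follows from the compactness of $\bV\subset\bH$.

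Consequently, in the operator norm,
\[
(\cL_{u_n}+\mu P\Ih)R_{u_n}=\mathrm{Id}-\lambda R_{u_n}+\mu P\Ih R_{u_n}\longrightarrow\mathrm{Id}-\lambda R_{\bar u}=\cL_{\bar u}R_{\bar u}.
\]
By Lemma \ref{helix}, $\cL_{u_n}+\mu P\Ih$ is invertible with index $-1$ for large $n$. Lemma \ref{deg} with $u=u_n$ proves (ii). \qed

\end{document}
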